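\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We give a short proof of Disser's global well-posedness theorem for
quasilinear bulk-interface systems in non-smooth geometries. The
transmission terms are moved to the right-hand side, which leaves three
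scalar Neumann problems. Two test functions show that a bounded solution
converges uniformly at the end of its interval of existence. Freezing the
coefficients at this limit continues the solution. The proof needs no
topological fixed point theorem, no non-autonomous maximal regularity and
no a priori H\"older estimate.
\end{abstract}

\title[Bulk-interface systems by continuation]{Global existence and
uniqueness for nonlinear bulk-interface systems: a short proof by
continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about nonlinear diffusion in two bulk domains that exchange
mass or heat with each other and with a diffusive interface. Such systems
come from the gradient structure models of \cite{Mielke}. Disser
\cite[Theorem~3.1]{Disser} showed that they are globally well-posed in a
maximal regularity class if the driving terms preserve $L^\infty$-bounds.
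Our purpose is to prove this theorem by a more direct route.

\subsection{Model equations}

Let $\Omega_+,\Omega_-\subset\R^d$, $d=2,3$, be disjoint bounded domains
with a common boundary part $\Gamma$. The unknown is
$u=(u_+,u_-,u_\Gamma)$. For $0<t<T$, the bulk components solve
\begin{equation}\label{bulk}
\left\{\begin{aligned}
\dot u_\pm-\dv(k_\pm(u_\pm)\nabla u_\pm)&=f_\pm(u_\pm)
 &&\text{in }\Omega_\pm,\\
k_\pm(u_\pm)\nabla u_\pm\cdot\nu_\pm+m_\pm(u)(u_\pm-u_\Gamma)
 +m_\Gamma(u)(u_\pm-u_\mp)&=g_\pm(u)&&\text{on }\Gamma,\\
k_\pm(u_\pm)\nabla u_\pm\cdot\nu_\pm&=h_\pm(u_\pm)
 &&\text{on }\partial\Omega_\pm\setminus\Gamma,
\end{aligned}\right.
\end{equation}
and the interface component solves
\begin{equation}\label{interface}
\left\{\begin{aligned}
\dot u_\Gamma-\dv_\Gamma(k_\Gamma(u)\nabla_\Gamma u_\Gamma)
 -\textstyle\sum_\pm m_\pm(u)(u_\pm-u_\Gamma)&=f_\Gamma(u)
 &&\text{in }\Gamma,\\
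k_\Gamma(u)\nabla_\Gamma u_\Gamma\cdot\nu_\Gamma&=h_\Gamma(u_\Gamma)
 &&\text{on }\partial\Gamma.
\end{aligned}\right.
\end{equation}
Here $\nu_\pm,\nu_\Gamma$ are the outer normals. The matrices $k$, the
scalars $m$ and the driving terms $f,g,h$ may also depend on position.

\subsection{Earlier work}

The proof in \cite{Disser} truncates the coefficients and establishes
maximal regularity for the coupled linear operator, first with autonomous
and then with time-dependent coefficients. Existence comes from Schaefer's
theorem in the continuous functions, and uniqueness from a separate
contraction argument. The compactness required by Schaefer's theorem calls
for a further estimate, uniform in the coefficients; see
Remark~\ref{rem:compact}. For scalar equations on rough domains, such
uniform H\"older estimates were proved by Meinlschmidt and Rehberg
\cite{MR}. For global results on scalar quasilinear equations, see also
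\cite{HMN} and, on the whole space, \cite{AB}. An application of Disser's
theorem to volume-surface reactions is given in \cite{Disser19}.

\subsection{Method of proof}

We keep the contraction argument, which is needed in any case, and show
that its solution can be continued. For this it is enough that $u(t)$ has a
uniform limit $w$ at the maximal time. Near that time, the system is then a
small perturbation of three uncoupled autonomous equations with
coefficients $k(w)$ and bounded right-hand sides. No rate of convergence is
needed. Hence the limit can be obtained by contradiction at a single scale,
with no decay of oscillations and no sequence of shrinking cylinders
(Lemma~\ref{lem:limit}). This lemma replaces the truncation, the
non-autonomous theory and the entire Schaefer argument.

Lemma~\ref{lem:limit} is a qualitative case of the De Giorgi--Nash theorem
\cite{DG,Nash}, and we prove it in full. Its ingredients are known: the
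logarithmic test function is Moser's \cite{Moser} (see also \cite{Liao}),
the level set argument is that of De Giorgi and Stampacchia
\cite{DG,Stam}, and barriers take the place of cut-off functions in
\cite{CCV}. Apart from textbook facts, we quote only the four linear
results in Subsection~\ref{sub:MR}. They are applied to scalar operators
with time-independent coefficients, and inputs of this kind are already
needed for local existence.

\subsection*{Outline}
Section~\ref{sec:ass} fixes the setting. The theorem is stated and proved
in Section~\ref{sec:main}. Section~\ref{sec:decay} recovers exponential
equilibration, and Section~\ref{sec:rem} contains two remarks on
\cite{Disser}.

\section{Assumptions and functional analytic framework}\label{sec:ass}

\subsection{Geometry and coefficients}

\begin{assumption}\label{ass:geo}
The domains $\Omega_\pm$ are Lipschitz; for $d=3$ this means that their
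boundaries are locally Lipschitz graphs. The interface
$\Gamma\subset\partial\Omega_+\cap\partial\Omega_-$ is a $C^1$-manifold of
dimension $d-1$, whose boundary is Lipschitz if $d=3$.
\end{assumption}

We write $S$ for any of $\Omega_+,\Omega_-,\Gamma$, and $n$ for its
dimension. Integrals, gradients and the measure $|\cdot|$ are those of $S$.
Every point of $\overline S$ is the centre of a bi-Lipschitz chart onto a
ball or half-ball in $\R^n$. Fix real numbers $l<L$.

\begin{assumption}\label{ass:km}
\leavevmode
\begin{enumerate}
\item The functions $k$ and $m$ are measurable in space, and locally
Lipschitz in the state, uniformly in space. They satisfy
$\xi\cdot k\xi\ge0$ and $m\ge0$.
\item For states in $[l,L]^3$, the functions $m$ are bounded,
$|k|\le\overline k$, and $\xi\cdot k\xi\ge\underline k|\xi|^2$ with
$\underline k>0$.
\item If $d=3$, then $k_\pm(x,s)=\kappa_\pm(x,s)\varkappa_\pm(x)$. The
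matrices $\varkappa_\pm$ are symmetric, elliptic and continuous on
$\overline{\Omega_\pm}$. The scalars $\kappa_\pm$ are positive and
continuous on $\overline{\Omega_\pm}\times[l,L]$.
\end{enumerate}
\end{assumption}

Coefficients such as $k_+=u_+^{\rho-1}$, defined only on an open interval
containing $[l,L]$, are covered without change if solutions are understood
to take values in that interval.

\subsection{Spaces and operators}

Put $W^{-1,p}(S)=(W^{1,p'}(S))'$. For $q>d$ and $q_\Gamma>2$, let
\[
\W^{j}=W^{j,q}(\Omega_+)\times W^{j,q}(\Omega_-)\times
W^{j,q_\Gamma}(\Gamma),\qquad j=\pm1.
\]
The products $\mathrm L^2$ of Lebesgue spaces and
$\Cc^{\gamma,\gamma_\Gamma}$ of H\"older spaces are formed in the same way.
The space
$\Cc=C(\overline{\Omega_+})\times C(\overline{\Omega_-})\times
C(\overline\Gamma)$ has the norm $\|\cdot\|_\infty$, and $\Cc_l^L$ consists
of its elements with values in $[l,L]$. Let $r<\infty$ satisfy
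\begin{equation}\label{r}
r>\max\Big(\frac{2q}{q-d},\frac{2q_\Gamma}{q_\Gamma-d+1}\Big),
\end{equation}
so that $\beta=1-\frac dq-\frac2r$ and
$\beta_\Gamma=1-\frac{d-1}{q_\Gamma}-\frac2r$ are positive. For a bounded
interval $J$, set
\[
\MR(J)=W^{1,r}(J;\W^{-1})\cap L^r(J;\W^1),\qquad
\X=(\W^{-1},\W^1)_{1-1/r,r}.
\]
Then $\MR(J)\hookrightarrow C(\overline J;\X)$, and $\X$ is exactly the
space of time traces \cite[Section~III.4.10]{Amann}.

For a matrix field $a$ on $S$, define the Neumann operator
$\langle A[a]v,\varphi\rangle=\int_Sa\nabla v\cdot\nabla\varphi$. For
$w\in\Cc$, let
\[
\cL_w=\operatorname{diag}\big(A[k_+(w_+)],A[k_-(w_-)],A[k_\Gamma(w)]\big)
\colon\W^1\to\W^{-1}.
\]
On bounded subsets of $\Cc$ we have
\begin{equation}\label{Lip}
\|\cL_w-\cL_{\tilde w}\|_{\W^1\to\W^{-1}}\le C\|w-\tilde w\|_\infty.
\end{equation}
The transmission and driving terms are the functionals
\begin{align*}
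\langle\cM(u),\varphi\rangle
&=\int_\Gamma\Big(m_\Gamma(u)(u_+-u_-)(\varphi_+-\varphi_-)
 +\sum_\pm m_\pm(u)(u_\pm-u_\Gamma)(\varphi_\pm-\varphi_\Gamma)\Big),\\
\langle\cF(u),\varphi\rangle
&=\sum_\pm\Big(\int_{\Omega_\pm}f_\pm\varphi_\pm
 +\int_\Gamma g_\pm\varphi_\pm
 +\int_{\partial\Omega_\pm\setminus\Gamma}h_\pm\varphi_\pm\Big)
 +\int_\Gamma f_\Gamma\varphi_\Gamma
 +\int_{\partial\Gamma}h_\Gamma\varphi_\Gamma,
\end{align*}
with $f,g,h$ evaluated at $u$. By the trace theorem, $\cM$ is Lipschitz
from bounded subsets of $\Cc$ to $\W^{-1}$. So is $\cF$ for the locally
Lipschitz terms $f,g,h$ of the model. Since $\X\hookrightarrow\Cc$ by
Lemma~\ref{lem:emb} below, these terms satisfy the next assumption, which
is all that we use of the form of $\cF$.

\begin{assumption}\label{ass:F}
The map $\cF\colon\X\to\W^{-1}$ is Lipschitz on bounded subsets of $\X$,
and bounded on $\X\cap\Cc_l^L$.
\end{assumption}

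The map $\cG=\cF-\cM$ has the same two properties, and
\eqref{bulk}--\eqref{interface} becomes
\begin{equation}\label{ACP}
\dot u+\cL_uu=\cG(u),\qquad u(0)=u^0.
\end{equation}
A \emph{solution on $(0,\tau)$} is an element of $\MR(0,\tau)$ that
satisfies \eqref{ACP}.

\subsection{Embeddings and quoted linear results}\label{sub:MR}

\begin{lemma}\label{lem:emb}
We have $\X\hookrightarrow\Cc^{\beta,\beta_\Gamma}$. Moreover,
$\MR(J)\hookrightarrow C^\delta(\overline J;\Cc^{\gamma,\gamma_\Gamma})$
for all $\delta,\gamma,\gamma_\Gamma>0$ with $2\delta+\gamma\le\beta$ and
$2\delta+\gamma_\Gamma\le\beta_\Gamma$.
\end{lemma}

\begin{proof}
Let $v$ be the component on $S$ of a function of norm one in $\MR(J)$. Let
$p\in\{q,q_\Gamma\}$ be its exponent and $b=1-n/p-2/r$. Take a relative
ball $B\subset S$ of small radius $\rho$, an interval $I\subset J$ of
length $\rho^2$, and $t_0\in I$. Choose a bump function $\phi\ge0$ in $B$
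with $\int\phi=1$ and $\|\phi\|_{W^{1,p'}}\le C\rho^{-1-n/p}$. On
$I\times B$, Morrey's inequality gives
\[
|v(t,x)-\langle v(t_0),\phi\rangle|
\le C\rho^{1-n/p}\|v(t)\|_{W^{1,p}}
 +C\rho^{-1-n/p}\int_I\|\dot v\|_{W^{-1,p}}.
\]
By H\"older's inequality, the mean of this over $I\times B$ is at most
$C\rho^b$. Campanato's criterion yields
$|v(t,x)-v(s,y)|\le C(|t-s|^{1/2}+|x-y|)^b$. Both embeddings follow, since
mixed increments in time and space are bounded by
$C\min(|t-s|^{b/2},|x-y|^b)\le C|t-s|^\delta|x-y|^{b-2\delta}$.
\end{proof}

A closed, densely defined operator $A$ in a Banach space $E$ has
\emph{maximal $L^r$-regularity} if, for each $G\in L^r(0,T;E)$, the problem
$\dot v+Av=G$, $v(0)=0$ has a unique solution in
$W^{1,r}(0,T;E)\cap L^r(0,T;\operatorname{dom}A)$. We use the following
results.

\begin{itemize}
\item[(A)] Maximal $L^r$-regularity for one $r\in(1,\infty)$ and one finite
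$T$ implies it for all such $r$ and $T$ \cite{Dore}.
\item[(B)] Let an operator act boundedly between two complex interpolation
scales and be invertible at an interior parameter. Then it is invertible in
a neighbourhood of that parameter. The size of the neighbourhood depends
only on the parameter and on bounds for the operator and this inverse
(\cite{Snei}; see \cite[Appendix]{ABES2}).
\item[(C)] Let $\Omega\subset\R^3$ be a bounded domain with Lipschitz graph
boundary, and let $\varkappa$ be real, symmetric, elliptic and continuous
on $\overline\Omega$. For some $q>3$, the operator $A[\varkappa]$ maps
$W^{1,q}(\Omega)$ onto the elements of $W^{-1,q}(\Omega)$ that vanish on
constants \cite{Geng}.
\item[(D)] On such a domain, let $a$ be real, symmetric, measurable,
bounded and elliptic. For $2\le q<\infty$, the part in $W^{-1,q}(\Omega)$
of $A[a]\colon W^{1,2}\to W^{-1,2}$ has maximal $L^r$-regularity
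\cite[Section~11]{ABHR}.
\end{itemize}

\section{Global existence and uniqueness}\label{sec:main}

Given $u^0$ and $T$, we say that $\cF$ \emph{preserves the bounds $l,L$} if
every solution of \eqref{ACP} on an interval $(0,\tau)$, $\tau\le T$, stays
in $\Cc_l^L$. The sign condition used in \cite{Disser} implies this
property (Lemma~\ref{lem:mp}).

\begin{thm}\label{main}
Under Assumptions \ref{ass:geo} and \ref{ass:km}, there are $q>d$ and
$q_\Gamma>2\ge d-1$, depending only on the geometry, on
$\underline k,\overline k$ and on $\varkappa_\pm$, with the following
property. Let $r$ satisfy \eqref{r}, let $T>0$ and
$u^0\in\X\cap\Cc_l^L$, and let $\cF$ satisfy Assumption \ref{ass:F} and
preserve the bounds $l,L$. Then \eqref{ACP} has exactly one solution
\[
u\in W^{1,r}(0,T;\W^{-1})\cap L^r(0,T;\W^1).
\]
It belongs to $C^\delta([0,T];\Cc^{\gamma,\gamma_\Gamma})$ for all
exponents in Lemma \ref{lem:emb}. The map from initial values to solutions
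in $\MR(0,T)$ is defined and Lipschitz on a neighbourhood of $u^0$ in $\X$.
\end{thm}

\begin{remark}
This is \cite[Theorem~3.1]{Disser}, with three conventions of that paper
made explicit. First, the exponents are chosen after the range $[l,L]$, as
they are there after the truncation. If $\underline k,\overline k$ do not
depend on the range, then neither do $q,q_\Gamma$. Second, for $d=3$,
graph boundaries and symmetry of $\varkappa_\pm$ are hypotheses of the
elliptic result used there; both are spelled out in \cite{Disser19}. Third,
$\cF$ is bounded on $\X\cap\Cc_l^L$. This holds for the driving terms of
the model and cannot be omitted for an abstract $\cF$, see
Remark~\ref{rem:F}. The positive lower bounds on $m$ assumed in
\cite{Disser} are not needed for Theorem~\ref{main}.
\end{remark}

We proceed in four steps:
\begin{enumerate}
\item frozen coefficients and local solutions,
\item $L^\infty$-bounds,
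\item uniform convergence at the final time,
\item continuation.
\end{enumerate}

\subsection*{(1) Frozen coefficients and local solutions}

\begin{lemma}\label{lem:lin}
There are $q,q_\Gamma$ as in Theorem \ref{main} such that the following
holds for all $r$ as in \eqref{r} and all $w\in\Cc_l^L$. If $J=(s,t)$ has
length at most one, $G\in L^r(J;\W^{-1})$ and $v^0\in\X$, then
$\dot v+\cL_wv=G$, $v(s)=v^0$ has a unique solution in $\MR(J)$, and
\begin{equation}\label{MRest}
\|v\|_{\MR(J)}\le C_w\big(\|v^0\|_\X+\|G\|_{L^r(J;\W^{-1})}\big)
\end{equation}
with $C_w$ independent of $J$.
\end{lemma}

\begin{proof}
Uniqueness follows by testing with $v$. Extending $G$ by zero and
subtracting a function with trace $v^0$, we may take $J=(0,1)$ and $v^0=0$.
It remains to show that each entry $A=A[a]$ of $\cL_w$ has maximal
regularity in $W^{-1,p}(S)$ with domain $W^{1,p}(S)$, for
$p\in\{q,q_\Gamma\}$ independent of $w$.

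\emph{The case $n\le2$.} We follow \cite{Kaplan,ABES}. Write
$\partial_t=DHD$, where $D$ and $H$ have the Fourier symbols $|\tau|^{1/2}$
and $i\operatorname{sgn}\tau$. The complex spaces
\[
V_p=\{v\in L^p(\R;W^{1,p}(S)):Dv\in L^p(\R\times S)\},\qquad1<p<\infty,
\]
and their duals form interpolation scales. Indeed, on $\R^n$ the multiplier
$(1+\partial_t-\Delta)^{1/2}$ identifies $V_p$ with $L^p$. Charts, a
partition of unity and reflection make $V_p$ on $S$ a retract of finitely
many such spaces. The operator $P=\partial_t+1+A$ is bounded from $V_p$ to
the antidual of $V_{p'}$, and
\[
\operatorname{Re}\langle Pv,(1+\eps H)v\rangle\ge
\eps\|Dv\|_2^2+\|v\|_2^2+(\underline k-\eps\overline k)\|\nabla v\|_2^2.
\]
As $1+\eps H$ is an automorphism of $V_2$, the Lax--Milgram lemma shows
that $P$ is invertible for $p=2$. The same is true of
$1+A\colon W^{1,p}\to W^{-1,p}$. By (B), both are invertible for $p$ in an
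interval $[2,p_0)$ that depends only on $S,\underline k,\overline k$. In
particular, $A$ is closed with domain $W^{1,p}$.

Let $G\in L^p(J;W^{-1,p})$ be extended by zero and put $v=P^{-1}(e^{-t}G)$.
The equation gives $\dot v\in L^p(\R;W^{-1,p})$. On $(-\infty,0]$, the norm
$\|v(t)\|_2$ is non-increasing and $p$-integrable, hence zero. So $e^tv$ is
the required solution for time exponent $p$, and (A) gives all $r$.

\emph{The case $n=3$.} Here $a=\kappa\varkappa_\pm$ with $\kappa$
continuous and positive. Take $q$ from (C); by interpolation with the
exponent $2$, the smaller of the two values serves for both domains. Then
$A[\varkappa_\pm]\colon W^{1,q}\to W^{-1,q}$ is Fredholm of index zero. So
is $A[ba]$ if $b$ is smooth, positive and uniformly close to $1/\kappa$.
The difference
\[
b(1+A)v-A[ba]v=bv+a\nabla v\cdot\nabla b
\]
is bounded from $W^{1,q}$ to $L^q$, hence compact into $W^{-1,q}$. Thus
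$1+A$ has index zero. It is injective by coercivity, so it is an
isomorphism (this stability under scalar factors is known from \cite{DKR}).
The domain in (D) is therefore $W^{1,q}$, and (D) concludes the proof.
\end{proof}

From now on, $q$ and $q_\Gamma$ are fixed. The next lemma is the usual
contraction argument \cite{CL,Pruess}.

\begin{lemma}\label{lem:loc}
For each $w\in\X\cap\Cc_l^L$ there are $\eps,\tau>0$ such that, for
$\|u^0-w\|_\X<\eps$, problem \eqref{ACP} has a solution on $(0,\tau)$ which
is a Lipschitz function of $u^0$. Any other solution with initial value
$u^0$ agrees with it near $t=0$.
\end{lemma}

\begin{proof}
Let $\eps,\tau\le1$ and fix $\delta$ as in Lemma~\ref{lem:emb}. If
$v\in\MR(0,\tau)$ and $v(0)=0$, extension by zero to $(\tau-1,\tau)$ gives
\[
\|v(t)\|_\X+\tau^{-\delta}\|v(t)\|_\infty\le C\|v\|_{\MR(0,\tau)}
\]
with $C$ independent of $\tau$. Let $z$ solve $\dot z+\cL_wz=0$, $z(0)=u^0$
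on $(0,1)$. We seek $u=z+v$ with $v(0)=0$ and $\|v\|_{\MR(0,\tau)}\le1$.
These $u$ are uniformly bounded in $\MR(0,\tau)$ and in $C([0,\tau];\X)$,
and $\|u(t)-w\|_\infty\le C(\eps+\tau^\delta)$. The equation reads
\[
\dot v+\cL_wv=R(u):=(\cL_w-\cL_u)u+\cG(u).
\]
Put $\theta=\eps+\tau^\delta+\tau^{1/r}$. By \eqref{Lip} and the Lipschitz
property of $\cG$, in the norm of $L^r(0,\tau;\W^{-1})$,
\[
\|R(u)\|\le C\theta,\qquad
\|R(u)-R(\tilde u)\|\le C\theta\|v-\tilde v\|_{\MR(0,\tau)}
 +C\|u^0-\tilde u^0\|_\X.
\]
For small $\theta$, estimate \eqref{MRest} makes
$v\mapsto(\partial_t+\cL_w)^{-1}R(z+v)$ a contraction of the unit ball,
with fixed point Lipschitz in $u^0$. For any other solution $u$, the
difference $u-z$ lies in this ball once $\tau$ is decreased.
\end{proof}

\subsection*{(2) $L^\infty$-bounds}

We recall the comparison argument of \cite{Disser}. Here and in the next
step, the chain rule in time is the standard one for functions in
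$L^2(J;W^{1,2})\cap W^{1,2}(J;W^{-1,2})$. Positive parts are taken
componentwise.

\begin{lemma}\label{lem:mp}
Let $u^0\in\X\cap\Cc_l^L$. Suppose that for all $u\in\MR(0,T)$ with
$u(0)=u^0$ and all $s<T$,
\begin{equation}\label{sign}
\int_0^s\langle\cF(u),(u-L)^+\rangle\,\mathrm dt\le0\le
\int_0^s\langle\cF(u),(l-u)^+\rangle\,\mathrm dt.
\end{equation}
Then $\cF$ preserves the bounds $l,L$.
\end{lemma}

\begin{proof}
A solution on $(0,\tau)$ extends to an element of $\MR(0,T)$, so
\eqref{sign} applies for $s<\tau$. Let $\zeta$ be $(u-L)^+$ or $-(l-u)^+$.
In both cases one non-decreasing function is applied to all components of
$u$. Hence $\langle\cL_uu,\zeta\rangle\ge0$ and
$\langle\cM(u),\zeta\rangle\ge0$. Testing with $\zeta$ gives
$\frac12\|\zeta(s)\|_{\mathrm L^2}^2\le
\int_0^s\langle\cF(u),\zeta\rangle\,\mathrm dt\le0$.
\end{proof}

\subsection*{(3) Uniform convergence at the final time}

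\begin{lemma}\label{lem:limit}
Let $a$ be measurable, bounded and uniformly elliptic on $(0,T)\times S$,
and let $G\in L^\infty(0,T;W^{-1,p}(S))$ with $p>\max(n,2)$. Let $v$ be
bounded and continuous on $[0,T)\times\overline S$, lie in
$L^2(0,\tau;W^{1,2}(S))$ for all $\tau<T$, and solve
\[
\dot v+A[a(t)]v=G.
\]
Then $v$ extends continuously to $[0,T]\times\overline S$.
\end{lemma}

\begin{proof}
It suffices to show that $v$ has a limit at each point $(T,x_0)$. Suppose
that it does not. After an affine change of $v$, its lower and upper limits
there are $-1$ and $1$. Use a chart centred at $x_0$ and let
$B_\rho=\{|x|<\rho\}$ be the balls or half-balls in this chart.

If $\phi\in W^{1,2}(S)$ is supported in the chart and
$|\{\phi\ne0\}|\le\mu$, then
\begin{equation}\label{FK}
\|\phi\|_2\le C\mu^{1/n}\|\nabla\phi\|_2,\qquad
|\langle G(t),\phi\rangle|\le C\mu^{1/2-1/p}\|\nabla\phi\|_2.
\end{equation}
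The first bound follows from H\"older's inequality and the Sobolev
inequality $\|\phi^2\|_{n/(n-1)}\le C\|\nabla(\phi^2)\|_1$, after even
reflection in the case of a half-ball. It implies
$\|\phi\|_{W^{1,2}}\le C\|\nabla\phi\|_2$, so the second bound is H\"older's
inequality for $\|\phi\|_{W^{1,p'}}$.

Let $0<\eps<1/8$ and $N=\log(3/\eps)$. Choose $\rho$ so small that
$B_{4\rho}$ lies in the chart and
\[
|v|\le1+\eps\ \text{ on }[T-2\rho^2,T)\times B_{4\rho},\qquad
K:=\eps\rho^{n/p-1}\ge1.
\]
Put $I=(T-2\rho^2,T-\rho^2)$. Changing the sign of $v$ if necessary, we
have $v\le0$ on at least half of $I\times B_{2\rho}$. The constants $c,C$
below do not depend on $\eps$ or $\rho$.

\smallskip
\emph{First test function: $v$ is rarely close to $1$.}
On $[T-2\rho^2,T)\times B_{4\rho}$, let
\[
U=\log\frac3{1+2\eps-v},\qquad\text{so that }0\le U\le N.
\]
Let $\eta=\eta(x)$ vanish outside $B_{3\rho}$, with $0\le\eta\le1$ and
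$|\nabla\eta|\le C/\rho$. Test the equation with $\phi=\eta^2/(1+2\eps-v)$.
Its gradient is $(\eta^2\nabla U+2\eta\nabla\eta)/(1+2\eps-v)$, so
\eqref{FK} gives
\[
\ddt\int\eta^2U+\int a\nabla U\cdot(\eta^2\nabla U+2\eta\nabla\eta)
\le C\eps^{-1}\rho^{n/2-n/p}\big(\|\eta\nabla U\|_2+\rho^{n/2-1}\big).
\]
Since $K\ge1$, we have $\eps^{-1}\rho^{n/2-n/p}\le\rho^{n/2-1}$. By Young's
inequality,
\begin{equation}\label{log}
\ddt\int\eta^2U+c\int\eta^2|\nabla U|^2\le C\rho^{n-2}.
\end{equation}
Taking $\eta=1$ on $B_{2\rho}$ gives
$\int_I\int_{B_{2\rho}}|\nabla U|^2\le CN\rho^n$. The times $s$ at which
$v(s)\le0$ on at least a quarter of $B_{2\rho}$ fill at least a third of
$I$. For one of them, therefore,
$\int_{B_{2\rho}}|\nabla U(s)|^2\le CN\rho^{n-2}$. As $U(s)\le\log3$ on a
quarter of $B_{2\rho}$, Poincar\'e's inequality yields
\[
\int_{B_{2\rho}}U(s)\le C\rho^n+C\rho\int_{B_{2\rho}}|\nabla U(s)|
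\le C\sqrt N\rho^n.
\]
Now integrate \eqref{log} from $s$, with $\eta=1$ on $B_\rho$ and $\eta=0$
outside $B_{2\rho}$. This gives $\int_{B_\rho}U(t)\le C\sqrt N\rho^n$ for
$s\le t<T$. Where $v>1-2\eps$, we have $U>N-\log4\ge N/2$. Hence
\begin{equation}\label{small}
|\{x\in B_\rho:v(t,x)>1-2\eps\}|\le\mu_0:=CN^{-1/2}\rho^n,
\qquad T-\rho^2\le t<T.
\end{equation}

\smallskip
\emph{Second test function: $v$ stays away from $1$.}
On $Q=[T-\rho^2,T)\times B_\rho$, let
\[
\psi=4\eps\rho^{-2}(|x|^2+T-t),\qquad z=v-(1-2\eps)-\psi.
\]
Since $z\le3\eps-\psi$, the function $z$ is negative near $|x|=\rho$ and at
$t=T-\rho^2$. Suppose that $\lambda\ge0$ and $0<\mu\le\mu_0$ satisfy
\begin{equation}\label{level}
|\{x\in B_\rho:z(t,x)>\lambda\}|\le\mu,\qquad T-\rho^2\le t<T.
\end{equation}
Test with $\phi=(z-\lambda)^+$, extended by zero outside $B_\rho$. By
\eqref{FK}, $\mu\le C\rho^n$ and $K\ge1$,
\begin{align*}
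\frac12\ddt\|\phi\|_2^2+c\|\nabla\phi\|_2^2
&\le\langle G,\phi\rangle-\int(a\nabla\psi\cdot\nabla\phi+\dot\psi\phi)\\
&\le C\big(\mu^{1/2-1/p}+\eps\rho^{-1}\mu^{1/2}
 +\eps\rho^{-2}\mu^{1/2+1/n}\big)\|\nabla\phi\|_2\\
&\le CK\mu^{1/2-1/p}\|\nabla\phi\|_2.
\end{align*}
Young's inequality and \eqref{FK} turn this into
\[
\ddt\|\phi\|_2^2+c\mu^{-2/n}\|\phi\|_2^2\le CK^2\mu^{1-2/p}.
\]
Since $\phi$ vanishes initially, $\|\phi(t)\|_2\le C_0K\mu^{1/2+\alpha}$,
where $\alpha=1/n-1/p>0$ and $C_0$ is also independent of $\lambda,\mu$. By
Chebyshev's inequality, \eqref{level} holds again with $(\lambda,\mu)$
replaced by $(\lambda+2C_0K\mu^\alpha,\mu/4)$. By \eqref{small}, we may
start from $(0,\mu_0)$. Summing the increments of $\lambda$, we obtain
\[
z\le2C_0K\mu_0^\alpha\sum_{j\ge0}4^{-j\alpha}\le C\eps N^{-\alpha/2}
\qquad\text{on }Q.
\]
But the upper limit of $z$ at $(T,x_0)$ is $2\eps$. Thus
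$2\le CN^{-\alpha/2}$, which is false for small $\eps$.
\end{proof}

\subsection*{(4) Continuation and proof of Theorem \ref{main}}

All solutions starting from $u^0$ are continuous in $\X$ and stay in
$\Cc_l^L$. Two of them coincide on their common interval: otherwise apply
Lemma~\ref{lem:loc} at the last time up to which they agree. Let $T_*>0$ be
the supremum of those $\tau\le T$ for which there is a solution on
$(0,\tau)$. These solutions define one function $u$ on $[0,T_*)$.

Because $u(t)\in\X\cap\Cc_l^L$, the term $\cG(u(t))$ is bounded in
$\W^{-1}$, and the coefficients $k(u)$ are bounded and uniformly elliptic.
Lemma~\ref{lem:limit} applies to each component. So $u(t)$ converges
uniformly to some $w\in\Cc_l^L$ as $t\uparrow T_*$. Write the equation as
\[
\dot u+\cL_wu=(\cL_w-\cL_u)u+\cG(u).
\]
For $0\le s<t<T_*$ with $T_*-s\le1$, estimates \eqref{MRest} and
\eqref{Lip} give
\[
\|u\|_{\MR(s,t)}\le C\big(1+\|u(s)\|_\X\big)
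+C\sup_{s\le\sigma<T_*}\|u(\sigma)-w\|_\infty\;\|u\|_{\MR(s,t)},
\]
with $C$ independent of $s,t$. Fix $s$ so close to $T_*$ that the last term
can be absorbed, and let $t\uparrow T_*$. Then $u\in\MR(0,T_*)$, and so
$w=u(T_*)\in\X$. If $T_*<T$, Lemma~\ref{lem:loc} continues $u$ beyond
$T_*$, a contradiction. Thus $u$ is the unique solution on $(0,T)$. Its
H\"older regularity is Lemma~\ref{lem:emb}.

Finally, the orbit $u([0,T])$ is compact in $\X$, so finitely many of the
open balls from Lemma~\ref{lem:loc} cover it. Divide $[0,T]$ into finitely
many intervals shorter than each of the corresponding existence times.
Composing the local solution maps gives a Lipschitz solution map near
$u^0$. On a smaller neighbourhood, the resulting orbits stay in the union
of these balls, where local uniqueness holds. Hence these solutions are
unique as well. \qed

\section{Exponential decay to equilibrium}\label{sec:decay}

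For completeness, we recover \cite[Theorem~4.1]{Disser} by the energy
argument given there. Let $u^\infty$ be the mean of $u^0$ over
$\Omega_+,\Omega_-$ and $\Gamma$ together, identified with the
corresponding constant triple.

\begin{coro}
Let $\cF=0$ and $u^0\in\X\cap\Cc_l^L$. Assume that two of
$m_+,m_-,m_\Gamma$ have a positive lower bound for states in $[l,L]^3$.
Then there is $\omega>0$ such that
\[
\|u(t)-u^\infty\|_{\mathrm L^2}\le
e^{-\omega t}\|u^0-u^\infty\|_{\mathrm L^2},\qquad t\ge0.
\]
\end{coro}

\begin{proof}
By Lemma~\ref{lem:mp} and Theorem~\ref{main}, the solution exists for all
times and stays in $\Cc_l^L$. Testing with $(1,1,1)$ shows that
$v=u-u^\infty$ has mean zero. Any two of the three jumps on $\Gamma$
control the third, so testing with $v$ gives
\[
\ddt\|v\|_{\mathrm L^2}^2\le-cE(v),\qquad
E(v)=\|\nabla v\|_{\mathrm L^2}^2
+\sum_\pm\|v_\pm-v_\Gamma\|_{L^2(\Gamma)}^2.
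\]
It remains to see that $\|v\|_{\mathrm L^2}^2\le CE(v)$ for all $v$ of mean
zero. Otherwise, Rellich's theorem and weak lower semicontinuity produce a
$v$ of mean zero and norm one with $E(v)=0$. Its components then equal one
constant, which is impossible.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\begin{remark}\label{rem:compact}
The Schaefer map in \cite{Disser} sends $w\in C([0,T];\Cc)$ to the solution
of the linear problem with coefficients $k(w),m(w)$. Its compactness is
deduced from the compact embedding of $\MR(0,T)$ into $C([0,T];\Cc)$. This
deduction needs a maximal regularity bound that is uniform on bounded sets
of $w$. The bound obtained there depends on the modulus of continuity of
$w$, so an equicontinuity estimate, for example of the type in \cite{MR},
has to be added. In the present proof, \eqref{MRest} is used for one $w$ at
a time, and Lemma~\ref{lem:limit} for one solution.
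\end{remark}

\begin{remark}\label{rem:F}
The Schaefer argument evaluates $\cF$ on bounded subsets of $\Cc$. For an
abstract map defined only on $\X$, the Lipschitz property and \eqref{sign}
alone do not give global existence. To see this, take $k=\mathrm{Id}$ and
$m=1$, and for $0\le t<1$ put
\[
u_*(t)=\Big(\sin\frac{x_1}{1-t},\,t,\,0\Big),\qquad
\Phi=\dot u_*+\cL_{u_*}u_*+\cM(u_*)\in C^1([0,1);\W^{-1}).
\]
By Lemma~\ref{lem:emb}, $1+\|u_*(t)\|_\X\ge c(1-t)^{-\beta}$ for some
$c\in(0,1)$. Let $\chi$ be Lipschitz with $\chi=1$ on $[0,1]$ and $\chi=0$
on $[2,\infty)$. Define
\[
\vartheta(v)=\min\Big\{\|v_-\|_\infty,\;
1-\Big(\frac c{1+\|v\|_\X}\Big)^{1/\beta}\Big\},\qquad
\cF(v)=\chi(\|v\|_\infty)\,\Phi(\vartheta(v)).
\]
On bounded subsets of $\X$, the function $\vartheta$ is Lipschitz with
values in a compact subset of $[0,1)$, so $\cF$ is Lipschitz there. Both
integrands in \eqref{sign} vanish for $L=-l=2$. Since
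$\vartheta(u_*(t))=t$, the function $u_*$ solves \eqref{ACP} on $(0,\tau)$
for every $\tau<1$. It is the only solution, because Lemmas~\ref{lem:loc}
and~\ref{lem:mp} do not use the boundedness in Assumption~\ref{ass:F}. But
$u_*$ has no continuous extension to $t=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Amann} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems,
Vol.~I}, Birkh\"auser, 1995.

\bibitem{ABHR} P.~Auscher, N.~Badr, R.~Haller-Dintelmann and J.~Rehberg,
The square root problem for second-order, divergence form operators with
mixed boundary conditions on $L^p$, \emph{J. Evol. Equ.} 15 (2015),
165--208.

\bibitem{AB} P.~Auscher and S.~Bechtel, Existence and uniqueness of weak
solutions to quasilinear PDEs with critical data, arXiv:2605.00439.

\bibitem{ABES} P.~Auscher, S.~Bortz, M.~Egert and O.~Saari, On regularity
of weak solutions to linear parabolic systems with measurable coefficients,
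\emph{J. Math. Pures Appl.} 121 (2019), 216--243.

\bibitem{ABES2} P.~Auscher, S.~Bortz, M.~Egert and O.~Saari, Nonlocal
self-improving properties: a functional analytic approach, \emph{Tunis. J.
Math.} 1 (2019), 151--183.

\bibitem{CCV} L.~Caffarelli, C.~H.~Chan and A.~Vasseur, Regularity theory
for parabolic nonlinear integral operators, \emph{J. Amer. Math. Soc.} 24
(2011), 849--869.

\bibitem{CL} P.~Cl\'ement and S.~Li, Abstract parabolic quasilinear
equations and application to a groundwater flow problem, \emph{Adv. Math.
Sci. Appl.} 3 (1993/94), 17--32.

\bibitem{DG} E.~De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a
delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci.
Torino} (3) 3 (1957), 25--43.

\bibitem{Disser} K.~Disser, Global existence, uniqueness and stability for
nonlinear dissipative bulk-interface interaction systems, arXiv:1703.07616.

\bibitem{Disser19} K.~Disser, Global existence and uniqueness for a
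volume-surface reaction-nonlinear-diffusion system, arXiv:1904.01996.

\bibitem{DKR} K.~Disser, H.-C.~Kaiser and J.~Rehberg, Optimal Sobolev
regularity for linear second-order divergence elliptic operators occurring
in real-world problems, \emph{SIAM J. Math. Anal.} 47 (2015), 1719--1746.

\bibitem{Dore} G.~Dore, Maximal regularity in $L^p$ spaces for an abstract
Cauchy problem, \emph{Adv. Differential Equations} 5 (2000), 293--322.

\bibitem{Geng} J.~Geng, $W^{1,p}$ estimates for elliptic problems with
Neumann boundary conditions in Lipschitz domains, \emph{Adv. Math.} 229
(2012), 2427--2448.

\bibitem{HMN} F.~Hoppe, H.~Meinlschmidt and I.~Neitzel, Global-in-time
solutions and H\"older continuity for quasilinear parabolic PDEs with mixed
boundary conditions in the Bessel dual scale, \emph{Evol. Equ. Control
Theory} 13 (2024), 1250--1286.

\bibitem{Kaplan} S.~Kaplan, Abstract boundary value problems for linear
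parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 20 (1966),
395--419.

\bibitem{Liao} N.~Liao, Remarks on parabolic De Giorgi classes,
arXiv:2004.14324.

\bibitem{MR} H.~Meinlschmidt and J.~Rehberg, H\"older-estimates for
non-autonomous parabolic problems with rough data, \emph{Evol. Equ. Control
Theory} 5 (2016), 147--184.

\bibitem{Mielke} A.~Mielke, Thermomechanical modeling of
energy-reaction-diffusion systems, including bulk-interface interactions,
\emph{Discrete Contin. Dyn. Syst. Ser. S} 6 (2013), 479--499.

\bibitem{Moser} J.~Moser, A Harnack inequality for parabolic differential
equations, \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{Nash} J.~Nash, Continuity of solutions of parabolic and elliptic
equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Pruess} J.~Pr\"uss, Maximal regularity for evolution equations in
$L_p$-spaces, \emph{Conf. Semin. Mat. Univ. Bari} 285 (2002), 1--39.

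\bibitem{Snei} I.~Ya.~\v{S}ne\u{\i}berg, Spectral properties of linear
operators in interpolation families of Banach spaces, \emph{Mat. Issled.} 9
(1974), 214--229.

\bibitem{Stam} G.~Stampacchia, Le probl\`eme de Dirichlet pour les
\'equations elliptiques du second ordre \`a coefficients discontinus,
\emph{Ann. Inst. Fourier} 15 (1965), 189--258.

\end{thebibliography}

\end{document}
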